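\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pf}{\mathcal{P}\!f}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Modular flow of massless fermions on a cylinder\\ for all ground states and all regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the modular flow of periodic massless free fermions on a cylinder in 1+1 dimensions for every ground state, quasi-free or not, and for arbitrary measurable regions, which may differ between the two chiralities. For quasi-free states we obtain the flow and the modular Hamiltonian in closed form. For a general ground state we obtain the relative modular operator in closed form, and the flow as a series in explicit smeared fields that converges without any smallness assumption. We then classify the ground states whose flow is linear, multilocal or geometric. Purity turns out not to be sufficient for locality: the massless limit of the massive vacuum has a non-local flow in every boosted diamond. For one Dirac fermion in a diamond, exactly four ground states have a geometric flow.
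\end{abstract}

\section{Introduction}
\label{sec:intro}

Tomita--Takesaki theory~\cite{takesaki} assigns a one-parameter group of automorphisms, the modular flow, to each faithful normal state on a von Neumann algebra. In quantum field theory this flow takes the place of the reduced density matrix, and it is known in few cases. In the vacuum it is geometric for wedges~\cite{bw} and, for conformal fields, for diamonds~\cite{hl}. Free massless fermions in two dimensions provide the basic non-geometric examples. Their vacuum flow for several intervals couples finitely many trajectories~\cite{ch,lmr,rt,hollands}, and thermal states on a circle have been solved as well~\cite{bpn,fr,efrs}.

With periodic boundary conditions the fermion has zero modes, and the ground state is degenerate. Klich, Vaman and Wong~\cite{kvw1,kvw2} treated the zero mode of a chiral fermion as a rank-one perturbation, for finitely many intervals, and found a non-local term in the modular Hamiltonian. Their formulas serve as a benchmark in recent numerical work~\cite{bcm}. Cadamuro, Fr\"ob and P\'erez-Nadal~\cite{cfp} computed the flow of one Dirac fermion in one interval at fixed time, for the four-parameter family of charge-invariant quasi-free ground states. They remarked that their method extends to several intervals, and asked under which exact conditions the flow is local and geometric. All these results rest on Wick's theorem. However, the ground states of one Dirac fermion form a fifteen-parameter family, in which the quasi-free ones have only six parameters. For superpositions of degenerate states, lattice computations show interaction terms in the modular Hamiltonian~\cite{lo}.

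Here we remove the restrictions on the ground state and on the region, and we answer the question of locality for all ground states. We set the circumference to $2\pi$ and consider an even number $N$ of Majorana components with chiralities $\epsilon_a=\pm1$. One Dirac fermion has $N=4$ and $\epsilon=\operatorname{diag}(1,1,-1,-1)$. The fields $B(f)$ are linear in $f\in\mathcal K=L^2(\mathbb S^1,\frac{\dd x}{2\pi};\mathbb C^N)$ and satisfy
\begin{equation}
B(f)^*=B(\bar f),\qquad \{B(f)^*,B(g)\}=\ip fg .
\end{equation}
Let $e_a$ be the constant basis vectors. The zero modes $\gamma_a=\sqrt2B(e_a)$ generate a full matrix algebra $\Cl$ with normalized trace $\tau$. As we recall in section~\ref{sec:states}, the ground states $\omega_\rho$ are labelled by the elements $\rho\geq0$ of $\Cl$ with $\tau(\rho)=1$. The two-point function of $\omega_\rho$ depends only on
\begin{equation}
\Gamma_{ab}=\tau(\rho\gamma_b\gamma_a)-\delta_{ab},
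\end{equation}
which is a Hermitian antisymmetric matrix with $\norm\Gamma\le1$. Each such matrix belongs to exactly one quasi-free ground state $\omega^\Gamma$, which is pure if and only if $\Gamma^2=1$. The state $\omega^0$, with $\rho=1$, is the zero-temperature limit of the thermal states.

A \emph{region} $\R$ is a family of measurable sets $E_a\subset\mathbb S^1$, $a=1,\dots,N$, with
\begin{equation}
0<\alpha_a\equiv\frac{|E_a|}{2\pi}<1,\qquad A\equiv\operatorname{diag}(\alpha_1,\dots,\alpha_N).
\end{equation}
We regard $\R$ as a subset of $\mathbb S^1\times\{1,\dots,N\}$, and write $\A(\R)$ for the von Neumann algebra generated by the $B(f)$ with $f\in L^2(\R)$. For a diamond, $E_a$ is its projection $I_{\epsilon_a}$ along the left- or right-moving light rays. The intervals $I_\pm$ have different lengths if the diamond is boosted. For $|w|<1$ and almost all $x$ we define
\begin{equation}
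\label{eq:omega}
\Phi_a(w)=-\frac\ii2\int_{E_a}\frac{\ee^{\ii\epsilon_ay}+w}{\ee^{\ii\epsilon_ay}-w}\dd y,\qquad
\Omega_a(x)=\frac{\epsilon_a}2\,\pf\!\int_{E_a}\cot\frac{x-y}2\dd y ,
\end{equation}
where $\pf$ denotes the principal value. We regard $\Omega$ as a real function on $\R$. The operators
\begin{align}
(Vf)_a(s)&=\int_{E_a}\ee^{-\ii s\Omega_a(x)/2\pi}f_a(x)\frac{\dd x}{2\pi},\\
(U_w\varphi)_a(x)&=\frac{\cosh\frac12\big[\Omega_a(x)-\overline{\Phi_a(w)}\big]}{1-\bar w\,\ee^{\ii\epsilon_ax}}\,\varphi_a(\Omega_a(x))
\end{align}
will be seen to be bounded from $L^2(\R)$ to $L^2(\mathbb R;\mathbb C^N)$ and in the opposite direction, respectively. The ranges of the $U_w$ span a dense subspace. Our first result is the following.

\begin{theorem}
\label{thm:qf}
For every region $\R$ and every quasi-free ground state $\omega^\Gamma$, the modular flow is $\sigma_t^\Gamma(B(f))=B(K(t)f)$, where $K(t)=\ee^{\ii tH}$ and
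\begin{equation}
\label{eq:K}
K(t)=K_1(t)+\frac{\ii\sinh(\pi t)}{2\pi}V^*\ee^{\ii st}\big[W(s)-1\big]V,\qquad
H=H_1+\frac12V^*\big[W(s)-1\big]V .
\end{equation}
The unitary group $K_1(t)=\ee^{\ii tH_1}$ is given by $K_1(t)U_w\varphi=U_w[\varphi(\cdot+2\pi t)]$, and
\begin{equation}
\label{eq:W}
W(s)=\Big(\cosh\frac{sA}2-\Gamma\sinh\frac{sA}2\Big)^{-1}\Big(\Gamma\cosh\frac{sA}2-\sinh\frac{sA}2\Big)
\end{equation}
is a Hermitian matrix of norm at most $1$. If each $E_a$ is a finite union of intervals, then for $t\neq0$ the kernel of $K(t)$ with respect to $\dd y$ is
\begin{equation}
\label{eq:kernel}
\begin{split}
K_{ab}(t,x,y)=\sinh(\pi t)\bigg[&\epsilon_a\delta_{ab}\cot\frac{y-x}2\;\delta\big[2\pi t+\Omega_a(x)-\Omega_a(y)\big]\\
&+\frac\ii{4\pi^2}\hat W_{ab}\Big(t+\frac{\Omega_a(x)-\Omega_b(y)}{2\pi}\Big)\bigg],
\end{split}
\end{equation}
with the distribution $\hat W(u)=\int\ee^{\ii su}W(s)\dd s$.
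\end{theorem}

Suppose that all $\alpha_a$ equal $\alpha$. On an eigenspace of $\Gamma$ with eigenvalue $\lambda$ we then have $W(s)=\tanh\frac12(\ln r-\alpha s)$ with $r=(1+\lambda)/(1-\lambda)$, so that
\begin{equation}
\hat W(u)=-\frac{2\pi\ii}\alpha\,r^{\ii u/\alpha}\,\pf\frac1{\sinh(\pi u/\alpha)}\quad(|\lambda|<1),\qquad
\hat W(u)=2\pi\lambda\,\delta(u)\quad(|\lambda|=1).
\end{equation}
For one interval and a charge-invariant state this reproduces the non-local term of~\cite[Theorem~2]{cfp}. Their kernel is the transpose of ours, and their matrix $2Lh$ is the transpose of a $2\times2$ block of $\Gamma$. The local terms differ: where~\eqref{eq:kernel} has a cotangent, the version of~\cite{cfp} cited here has an inverse sine. The missing cosine is present in their formula for the jump of the resolvent and is dropped in the following step. It is needed for unitarity, but does not affect the generator.

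Unequal lengths lead to new behavior. Take a diamond with $\nu=(|I_+|-|I_-|)/2\pi$, and a state with $\Gamma^2=1$ and $\Gamma\epsilon=-\epsilon\Gamma$, such as the massless limit of the massive vacuum. Then~\eqref{eq:W} becomes
\begin{equation}
W(s)=\frac\Gamma{\cosh(\nu s/2)}-\epsilon\tanh\frac{\nu s}2 .
\end{equation}
Although the state is pure, $\hat W$ is supported on the whole line as soon as $\nu\neq0$.

We now drop the assumption that the state is quasi-free. Let $\Psi$ be the GNS vector of $\omega^0$, and let $\Delta$ and $J$ be its modular operator and conjugation for $\A(\R)$. Define
\begin{equation}
\label{eq:v}
v_a(t)=\frac{\cosh(\pi t)}{\alpha_a\cosh\big[(\Omega_a+2\pi t)/2\alpha_a\big]}\,1_{E_a}e_a .
\end{equation}
For $X\in\Cl$, let $X(t)\in\A(\R)$ be obtained from $X$ by the substitution $\gamma_a\to\sqrt2B(v_a(t))$.

\begin{theorem}
\label{thm:all}
For every region $\R$ and every $t$, the map $X\mapsto X(t)$ is a $*$-homomorphism. Every ground state $\omega_\rho$ is faithful on $\A(\R)$, and its modular operator relative to $\Psi$ is
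\begin{equation}
\label{eq:rel}
\Delta_\rho=\Delta^{1/2}\rho(0)\Delta^{1/2},
\end{equation}
understood as the closure of a quadratic form. Its modular flow is $\sigma^{\omega_\rho}_t(O)=u_t\,\sigma^0_t(O)\,u_t^*$ with
\begin{equation}
\label{eq:u}
u_t=1-\frac{\ii\sinh(\pi t)}\pi\sum_{k=1}^\infty I_k(t),
\end{equation}
where, with $R=1-\rho/\norm\rho$ and a weak limit,
\begin{equation}
\label{eq:I}
I_k(t)=\frac\pi2\lim_{\eta\to0^+}\int_{\mathbb R^k}\frac{R(t_1)\cdots R(t_k)\dd t_1\cdots\dd t_k}{\cosh(\pi t_1)\cosh[\pi(t-t_k)]\prod_{j=1}^{k-1}2\sin\pi[\eta+\ii(t_{j+1}-t_j)]} .
\end{equation}
We have $\norm{I_k(t)}\le\min(\norm R^k,2\ee/k)$, and~\eqref{eq:u} converges weakly for every $\rho$. If $\rho$ is invertible, it converges in norm, and $\ln\Delta_\rho=\ln\Delta+\ln\norm\rho-\sum_kI_k(0)$.
\end{theorem}

Lashkari, Liu and Rajagopal~\cite{llr} expressed relative modular operators in terms of a local operator that creates the state, and expansions of the type~\eqref{eq:I} occur in~\cite{su,bp}. What we add is the explicit local copy~\eqref{eq:v} of the zero modes, and the convergence for all states, including those of non-maximal rank.

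To discuss locality, we call an automorphism $\beta$ of $\A(\R)$
\begin{itemize}
\item \emph{linear} if it maps each field $B(f)$ to a field;
\item \emph{multilocal} if for every $\eta>0$ there are finite measurable partitions $(\R_k)$ and $(\R'_k)$ of $\R$ with $|\R_k'|<\eta$ and $\beta(\A(\R_k))\subset\A(\R_k')$;
\item \emph{geometric}, when $\R=(I_+,I_-)$ is a diamond, if there are homeomorphisms $\kappa_\pm$ of $I_\pm$ with $\beta(\A(J_+,J_-))=\A(\kappa_+J_+,\kappa_-J_-)$ for all non-empty open intervals $J_\pm\subset I_\pm$.
\end{itemize}
Multilocality is a weak requirement. It allows the coupling of different intervals found in~\cite{ch} and the coupling of $x$ to $-x$ found in~\cite{cfp}.

\begin{theorem}
\label{thm:local}
Let $\omega_\rho$ be any ground state, $\R$ any region and $t\neq0$. Then $\sigma_t^{\omega_\rho}$ is
\begin{enumerate}
\item[(a)] linear if and only if $\omega_\rho$ is quasi-free;
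\item[(b)] multilocal if and only if $\omega_\rho$ is quasi-free, $\Gamma^2=1$ and $[\Gamma,A]=0$;
\item[(c)] geometric, for a diamond, if and only if $\omega_\rho$ is quasi-free, $\Gamma^2=1$ and $[\Gamma,\epsilon]=0$.
\end{enumerate}
\end{theorem}

For $N=4$ and $\epsilon=\operatorname{diag}(1,1,-1,-1)$, the conditions in (c) say that each of the two diagonal blocks of $\Gamma$ is $\pm\left(\begin{smallmatrix}0&-\ii\\ \ii&0\end{smallmatrix}\right)$. We thus obtain:

\begin{corollary}
For one Dirac fermion in a diamond, exactly four ground states have a geometric modular flow, namely those in which the zero mode of each chirality is either filled or empty. If the diamond is boosted, no other ground state has a multilocal flow.
\end{corollary}

In particular, the flows of~\cite{cfp} that mix the chiralities are not geometric. They are therefore not in conflict with Sorce's result~\cite{sorce} that geometric modular flows are conformal symmetries.

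Both Theorem~\ref{thm:qf} and Theorem~\ref{thm:all} use the following variant of the usual integral representation of operator powers. It requires the resolvent only away from the spectrum.

\begin{lemma}
\label{lem:int}
Let $H,H'$ be self-adjoint, $Y(s)=(1+\ee^{H-s})^{-1}$ and $Y'(s)=(1+\ee^{H'-s})^{-1}$. Assume that $\int|\ip f{[Y(s)-Y'(s)]g}|\dd s\le C\norm f\norm g$ for all $f,g$. Then, with weak integrals over $\mathbb R$,
\begin{equation*}
\ee^{\ii tH}=\ee^{\ii tH'}-\frac{\ii\sinh(\pi t)}\pi\int\ee^{\ii st}[Y(s)-Y'(s)]\dd s,\qquad H=H'-\int[Y(s)-Y'(s)]\dd s .
\end{equation*}
\end{lemma}

Section~\ref{sec:states} describes the states and the local algebras, and section~\ref{sec:res} contains the one-particle computations. Theorems~\ref{thm:qf} and~\ref{thm:all} are proven in section~\ref{sec:flow}, and Theorem~\ref{thm:local} in section~\ref{sec:local}. Section~\ref{sec:outlook} lists open problems, and appendix~\ref{app} contains the proof of Lemma~\ref{lem:int}.

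\section{States, propagators and local algebras}
\label{sec:states}

In all computations for a single component we take $\epsilon_a=1$, since the reflection $x\to-x$ gives the other case. We write $\mathsf H^p$ for the Hardy spaces in the variable $z=\ee^{\ii x}$, and use two standard facts~\cite{duren}. A function in $\mathsf H^2$ that vanishes on a set of positive measure is zero (F.~and M.~Riesz), and a function in $\mathsf H^1$ with real boundary values is constant.

Let $P_+$, $P_0$ and $P_-$ project onto the modes $\ee^{\ii\epsilon_anx}e_a$ with $n>0$, $n=0$ and $n<0$. A ground state is a state with $\omega(B(f)^*B(f))=0$ for all $f\in P_+\mathcal K$. Put $Q=P_-+2^{-1/2}P_0$. On the fermionic Fock space over $\mathfrak h=(P_-+P_0)\mathcal K$, with vacuum $\Psi$ and parity operator $Z$, we represent the fields by
\begin{equation}
B(f)=\mathfrak a^*(Qf)+\mathfrak a(Q\bar f),
\end{equation}
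and we set $\theta(O)=ZOZ$. This is the GNS representation of $\omega^0$, and all von Neumann algebras are taken in it. The vector $\Psi$ induces the trace $\tau$ on $\Cl$, and the fields $B(P_+f)$ annihilate $\Cl\Psi$.

By normal ordering, every polynomial in the fields is an element of $\Cl$ plus terms that end with some $B(P_+f)$ or begin with some $B(P_+f)^*$. A ground state vanishes on these terms by the Cauchy--Schwarz inequality, so it is fixed by its restriction $\tau(\rho\,\cdot)$ to $\Cl$. Hence the ground states are exactly
\begin{equation}
\label{eq:states}
\omega_\rho(O)=\ip{\rho^{1/2}\Psi}{O\rho^{1/2}\Psi}=\ip\Psi{O\rho\Psi},
\end{equation}
because both expressions vanish on the terms just described and agree on $\Cl$. The two-point function is
\begin{equation}
\omega_\rho\big(B(f)B(g)^*\big)=\ip g{S_\Gamma f},\qquad S_\Gamma=P_++\tfrac12(1+\Gamma)P_0 .
\end{equation}
We denote the compression of $S_\Gamma$ to $L^2(\R)$ by $G_\Gamma$. It satisfies $0\le G_\Gamma\le1$. We use it for every Hermitian $\Gamma$ with $\norm\Gamma\le1$, in particular for $\Gamma=1$, which is not antisymmetric.

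The next proof adapts the classical argument for Toeplitz operators.

\begin{lemma}
\label{lem:eig}
$G_\Gamma$ has no eigenvalues.
\end{lemma}
\begin{proof}
Let $G_\Gamma f=\mu f$, and set $F=S_\Gamma f$ and $\tilde F=F-f$. Then $F_a$ and $\overline{\tilde F_a}$ lie in $\mathsf H^2$. Their product lies in $\mathsf H^1$. It equals $|F_a|^2\geq0$ outside $E_a$ and $-\mu(1-\mu)|f_a|^2\le0$ on $E_a$. It is therefore constant, and the constant is zero. So $F_a=\tilde F_a=0$ outside $E_a$, hence everywhere, and $f=0$.
\end{proof}

The space $QL^2(\R)$ is dense in $\mathfrak h$. Indeed, if $\xi\in\mathfrak h$ is orthogonal to it, the components of $Q\xi$ lie in $\overline{\mathsf H^2}$ and vanish on the sets $E_a$. By induction on the particle number, $\Psi$ is cyclic for $\A(\R)$. The same holds for the complement $\R^c$. The operators $B(f)Z$ with $f\in L^2(\R^c)$ commute with $\A(\R)$, so $\Psi$ is also separating. Since $\rho\Psi$ determines $\rho$, cyclicity and~\eqref{eq:states} show that \emph{the restriction of $\omega_\rho$ to $\A(\R)$ determines $\rho$}.

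We use the following known results. First~\cite{araki}, if the two-point operator $G$ of a quasi-free state has neither $0$ nor $1$ as an eigenvalue, the modular flow is
\begin{equation}
\label{eq:araki}
B(f)\mapsto B(\ee^{\ii tH}f),\qquad H=\ln\frac G{1-G}.
\end{equation}
On the GNS space, which is a Fock space, this flow is implemented by the second quantization of $\ee^{\ii tH}$.

Second~\cite{connes,takesaki}, let $\omega$ be a faithful normal state on $\A(\R)$. The form $O\Psi\mapsto\omega(OO^*)$ is closable. The operator $\Delta_\omega$ of its closure, the relative modular operator, is injective, $\Delta_\omega^{\ii t}$ implements the modular flow of $\omega$, and $\Delta_\omega^{\ii t}\Delta^{-\ii t}\in\A(\R)$. In particular, any two modular flows differ by inner automorphisms. Moreover, a unitary $u\in\A(\R)$ with $\omega(u\cdot u^*)=\omega$ is fixed by the modular flow of $\omega$.

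\section{Resolvent}
\label{sec:res}

The function $\Phi=\Phi_a$ of~\eqref{eq:omega} maps the unit disk holomorphically into the strip $-\pi<\operatorname{Im}\Phi<0$. It has $\Phi(0)=-\ii\pi\alpha$ and the boundary values $\Omega-\ii\pi1_E$. For real $s$, the function $F=\ee^{\ii s\Phi/2\pi}$ is thus bounded and holomorphic, and $\tilde F=\ee^{\ii s\bar\Phi/2\pi}$ is bounded and antiholomorphic. They satisfy $F(0)=\ee^{s\alpha/2}$, $\tilde F(0)=\ee^{-s\alpha/2}$ and, on the circle,
\begin{equation}
\label{eq:jump}
F-\tilde F=2\sinh(s/2)\,1_E\,\ee^{\ii s\Omega/2\pi}.
\end{equation}
This is the solution of the homogeneous Riemann--Hilbert problem that underlies~\cite{kvw1,cfp}. Taking the mean of~\eqref{eq:jump} gives
\begin{equation}
\label{eq:mean}
\int_E\ee^{\ii s\Omega/2\pi}\frac{\dd x}{2\pi}=\frac{\sinh(s\alpha/2)}{\sinh(s/2)} .
\end{equation}
By Fourier inversion, the distribution of $\Omega$ on $E$ has the density
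\begin{equation}
\label{eq:p}
p(u)=\frac{\sin(\pi\alpha)}{2\pi[\cosh u+\cos(\pi\alpha)]},
\end{equation}
a result of Stein and Weiss~\cite{sw}. Since $p(u)\cosh u$ is bounded, so is $U_w$. Up to a rescaling of $s$, the function $Vf$ is the Fourier transform of $p$ times the conditional expectation of $f$ given $\Omega$. Hence $V$ is bounded as well.

\subsection{The reference operator}

The operator $G_1$ is a compression of the Hardy projection. Its diagonalization belongs to Rosenblum's theory of Toeplitz operators~\cite{rosenblum,sy}. We give a direct proof in the form that we need.

\begin{lemma}
\label{lem:ref}
The ranges of the $U_w$ span a dense subspace, and $K_1(t)\equiv[G_1/(1-G_1)]^{\ii t}$ satisfies $K_1(t)U_w\varphi=U_w[\varphi(\cdot+2\pi t)]$. Consequently,
\begin{equation}
\label{eq:cov}
K_1(t)\,\ee^{\ii b\Omega}=\ee^{\ii b(\Omega+2\pi t)}K_1(t)\qquad(b\in\mathbb R).
\end{equation}
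If $E$ is a finite union of intervals and $t\neq0$, then
\begin{equation}
\label{eq:sum}
(K_1(t)f)(x)=\sinh(\pi t)\sum_{y\in E:\ \Omega(y)=\Omega(x)+2\pi t}\Big(\cot\frac{y-x}2+\ii\Big)\frac{f(y)}{|\Omega'(y)|}.
\end{equation}
\end{lemma}
\begin{proof}
Write $k_w(z)=(1-\bar wz)^{-1}$ and $c=\overline{\Phi(w)}$. Since $0<\operatorname{Im}c<\pi$, the function $\varphi(u)=1/\cosh\frac12(u-c)$ is in $L^2(\mathbb R)$, and $U_w\varphi=1_Ek_w$. An $f\in L^2(E)$ orthogonal to all $k_w$ lies in $\overline{\mathsf H^2}$ and vanishes outside $E$, so it is zero. This proves density.

Let $\psi$ be a translate of $\ee^{-u^2}$, and put $\chi(u)=\psi(u)\sinh\frac12(u-c)$. Then $k_w\chi(\Phi)\in\mathsf H^2$. The function $\chi(\bar\Phi)$ is bounded, antiholomorphic and zero at $w$, so $k_w\chi(\bar\Phi)$ is orthogonal to $\mathsf H^2$. The difference $k_w[\chi(\Phi)-\chi(\bar\Phi)]$ vanishes outside $E$ and has the Hardy projection $k_w\chi(\Phi)$. On $E$ we have $\sinh\frac12(\Omega\mp\ii\pi-c)=\mp\ii\cosh\frac12(\Omega-c)$. Therefore
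\begin{equation}
G_1U_w\big[\psi(\cdot-\ii\pi)+\psi(\cdot+\ii\pi)\big]=U_w\big[\psi(\cdot-\ii\pi)\big].
\end{equation}
With $\hat s=-2\pi\ii\partial_u$ we have $\psi(\cdot\mp\ii\pi)=\ee^{\pm\hat s/2}\psi$. The functions in brackets on the left are the translates of one function whose Fourier transform has no zeros, so they are total in $L^2(\mathbb R)$. Hence $G_1U_w=U_w(1+\ee^{-\hat s})^{-1}$. This relation extends to bounded Borel functions of the two operators, which gives $K_1(t)U_w=U_w\ee^{\ii t\hat s}$ as claimed. Eq.~\eqref{eq:cov} follows by applying both sides to $U_w\varphi$.

Now let $E$ consist of $n$ intervals $(a_j,b_j)$ with disjoint closures. Then $\Theta=\ee^\Phi$ is a constant multiple of $\prod_j(z-\ee^{\ii a_j})/(z-\ee^{\ii b_j})$. It is real on the circle and equals $-\ee^\Omega$ on $E$. Put $u=\Omega(x)+2\pi t$ and $z=\ee^{\ii x}$. Since $\Omega$ runs from $-\infty$ to $\infty$ on each interval, the equation $\Theta(\zeta)=-\ee^u$ has exactly one solution $\zeta_j=\ee^{\ii y_j}$ in each interval, and $\Omega'(y_j)>0$. For $w\neq0$, the residues of
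\begin{equation*}
\zeta\mapsto\frac{\ee^u}{\Theta(\zeta)+\ee^u}\,\frac{k_w(\zeta)}{\zeta-z}
\end{equation*}
at the $\zeta_j$, at $z$ and at $1/\bar w$ add up to zero. Using $\Theta(1/\bar w)=\ee^c$, we find
\begin{equation}
\sum_j\frac{2\ii\zeta_j}{\zeta_j-z}\frac{k_w(\zeta_j)}{\Omega'(y_j)}
=k_w(z)\Big[\coth(\pi t)-\tanh\frac{u-c}2\Big]
=\frac{k_w(z)\cosh\frac12[\Omega(x)-c]}{\sinh(\pi t)\cosh\frac12(u-c)} .
\end{equation}
Since $2\ii\zeta_j/(\zeta_j-z)=\cot\frac12(y_j-x)+\ii$, this proves~\eqref{eq:sum} for $f=U_w\varphi$. The general case follows by approximation, because $L^2$ convergence of $f$ implies convergence in measure of the right-hand side of~\eqref{eq:sum}.
\end{proof}

\subsection{The zero modes}

For real $s$, consider the positive invertible operator
\begin{equation}
\Lambda_\Gamma(s)=\ee^{s/2}(1-G_\Gamma)+\ee^{-s/2}G_\Gamma=\ee^{s/2}-2\sinh(s/2)G_\Gamma .
\end{equation}
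For $s\neq0$, its inverse is a multiple of the resolvent of $G_\Gamma$ at the point $(1-\ee^{-s})^{-1}\notin[0,1]$. Define $\phi_s\colon\mathbb C^N\to L^2(\R)$ by $(\phi_s\xi)_a=\ee^{\ii s\Omega_a/2\pi}\xi_a$, so that $\phi_s^*f=(Vf)(s)$.

We apply $S_\Gamma$ to~\eqref{eq:jump}, using $P_+(F-\tilde F)=F-\ee^{s\alpha/2}$ and $P_0(F-\tilde F)=2\sinh(s\alpha/2)$ in each component. Restricting the result to $\R$ gives
\begin{equation*}
2\sinh(s/2)\,G_\Gamma\phi_s=\ee^{s/2}\phi_s-\phi_0D(s),\qquad D(s)\equiv\cosh\frac{sA}2-\Gamma\sinh\frac{sA}2 .
\end{equation*}
The matrix $D(s)$ is invertible because $\norm{\Gamma\tanh(sA/2)}<1$. Hence
\begin{equation}
\label{eq:res}
\Lambda_\Gamma(s)^{-1}\phi_0=\phi_sD(s)^{-1}.
\end{equation}
For $\Gamma=1$ the right-hand side is $\phi_s\ee^{sA/2}$.

Let $Y_\Gamma(s)=\ee^{s/2}(1-G_\Gamma)\Lambda_\Gamma(s)^{-1}$. This is the operator $Y$ of Lemma~\ref{lem:int} for $H=\ln[G_\Gamma/(1-G_\Gamma)]$. Multiplying out shows that $Y_\Gamma-Y_1=\Lambda_\Gamma^{-1}(G_1-G_\Gamma)\Lambda_1^{-1}$. Since $G_1-G_\Gamma=\frac12\phi_0(1-\Gamma)\phi_0^*$, we obtain from~\eqref{eq:res}
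\begin{equation}
\label{eq:Y}
Y_\Gamma(s)-Y_1(s)=\tfrac12\phi_sD(s)^{-1}(1-\Gamma)\ee^{sA/2}\phi_s^*=\tfrac12\phi_s[1-W(s)]\phi_s^* .
\end{equation}
If $\norm\Gamma<1$ and $r=(1+\Gamma)/(1-\Gamma)$, then
\begin{equation*}
\tfrac12[1-W(s)]=\big(1+\ee^{-sA/2}\,r\,\ee^{-sA/2}\big)^{-1}.
\end{equation*}
Thus $W(s)$ is Hermitian with $\norm{W(s)}\le1$, and by continuity this holds for all $\Gamma$.

\begin{lemma}
\label{lem:v}
Let $G=G_0$ and $K(t)=[G/(1-G)]^{\ii t}$. The vector $v_a=\frac12[G(1-G)]^{-1/2}1_{E_a}e_a$ exists and has norm $1$, and $K(t)v_a$ is the function $v_a(t)$ of~\eqref{eq:v}.
\end{lemma}
\begin{proof}
The operator $G$ preserves components, so we drop the index $a$. By~\eqref{eq:res}, we have $\Lambda_0(s)^{-1}1_E=\ee^{\ii s\Omega/2\pi}/\cosh(s\alpha/2)$ on $E$. With~\eqref{eq:mean} this gives
\begin{equation*}
\ip{1_E}{2\sinh(s/2)\Lambda_0(s)^{-1}1_E}=2\tanh(s\alpha/2).
\end{equation*}
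Monotone convergence for $s\to\pm\infty$ yields $\norm{(1-G)^{-1/2}1_E}^2=\norm{G^{-1/2}1_E}^2=2$. As $[G(1-G)]^{-1}=G^{-1}+(1-G)^{-1}$, the vector $v$ exists and $\norm v=1$.

For $0<\mu<1$ we have
\begin{equation*}
\int\frac{\ee^{\ii st}\dd s}{\ee^{s/2}(1-\mu)+\ee^{-s/2}\mu}=\frac\pi{\cosh(\pi t)}\frac{[\mu/(1-\mu)]^{\ii t}}{\sqrt{\mu(1-\mu)}} .
\end{equation*}
The spectral theorem and Fubini's theorem, which applies because $v$ exists, then give
\begin{equation*}
\frac{2\pi K(t)v}{\cosh(\pi t)}=\int\frac{\ee^{\ii s(t+\Omega/2\pi)}}{\cosh(s\alpha/2)}\dd s=\frac{2\pi}{\alpha\cosh[(\Omega+2\pi t)/2\alpha]} .\qedhere
\end{equation*}
\end{proof}

\section{Modular flow and modular Hamiltonian}
\label{sec:flow}

\subsection{A local copy of the zero modes}

The functions $v_a(t)$ are real and, by Lemma~\ref{lem:v}, orthonormal. The fields $\sqrt2B(v_a(t))$ thus obey the same relations as the $\gamma_a$, and $X\mapsto X(t)$ is a $*$-homomorphism. By~\eqref{eq:araki} we also have $X(t)=\sigma_t^0(X(0))$.

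\begin{lemma}
\label{lem:copy}
For all $X\in\Cl$, we have $X\Psi=\Delta^{1/2}X(0)\Psi=JX(0)^*J\Psi$.
\end{lemma}
\begin{proof}
The second equality is the definition of $J$ and $\Delta$. For the first, let $G=G_0$. The restriction of $Q$ to $L^2(\R)$ is injective with dense range in $\mathfrak h$. Its polar decomposition is $\mathcal U(1-G)^{1/2}$ with $\mathcal U$ unitary. By~\eqref{eq:araki}, $\Delta$ is the second quantization of $\delta=\mathcal UG(1-G)^{-1}\mathcal U^*$. We find $\delta^{1/2}Qv_a=\frac12\mathcal U(1-G)^{-1/2}1_{E_a}e_a$, so that
\begin{equation*}
\ip{Qf}{\delta^{1/2}Qv_a}=\tfrac12\ip f{e_a}=\ip{Qf}{Qe_a}\qquad\text{for all }f\in L^2(\R).
\end{equation*}
Hence $\delta^{1/2}Qv_a=Qe_a$.

It suffices to consider $X=\gamma_{a_1}\cdots\gamma_{a_k}$ with distinct indices. Different components have no contractions in the state $\Psi$. Therefore $X\Psi=2^{k/2}Qe_{a_1}\wedge\dots\wedge Qe_{a_k}$ and $X(0)\Psi=2^{k/2}Qv_{a_1}\wedge\dots\wedge Qv_{a_k}$, and the claim follows.
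\end{proof}

\begin{lemma}
\label{lem:faithful}
Every ground state is faithful on $\A(\R)$.
\end{lemma}
\begin{proof}
Let $O\in\A(\R)$ with $\omega_\rho(O^*O)=0$. The space $\mathcal N=\{X\in\Cl\colon OX\Psi=0\}$ contains $\rho^{1/2}\neq0$. By Lemma~\ref{lem:copy} we have $XX'\Psi=JX'(0)^*JX\Psi$, and $JX'(0)^*J$ commutes with $O$. So $\mathcal N$ is a right ideal.

Choose $f_n\in L^2(\R^c)$ with $Qf_n\to Qe_a$. Since $B(P_+f_n)$ annihilates $\Cl\Psi$, we have $B(f_n)\to B(e_a)$ on $\Cl\Psi$. Since $B(f_n)Z$ commutes with $O$, it follows that $X\in\mathcal N$ implies $\gamma_a\theta(X)\in\mathcal N$. For even $N$ we have $\theta(X)=\gamma_*X\gamma_*^{-1}$ with $\gamma_*=\gamma_1\cdots\gamma_N$. Thus $\mathcal N$ is invariant under left multiplication by the elements $\gamma_a\gamma_*$. Their product is a non-zero multiple of $\gamma_*$, so they generate $\Cl$.

Hence $\mathcal N$ is a non-zero two-sided ideal in a full matrix algebra, and contains $1$. This means that $O\Psi=0$, and so $O=0$.
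\end{proof}

\subsection{Quasi-free states}

We can now prove Theorem~\ref{thm:qf}. By Lemmas~\ref{lem:eig} and~\ref{lem:faithful}, the flow is given by~\eqref{eq:araki} with $G=G_\Gamma$. Eq.~\eqref{eq:Y} yields
\begin{equation*}
\int|\ip f{[Y_\Gamma(s)-Y_1(s)]g}|\dd s\le\norm{Vf}\,\norm{Vg}.
\end{equation*}
So Lemma~\ref{lem:int} applies and gives~\eqref{eq:K}, with $K_1$ as in Lemma~\ref{lem:ref}.

For finite unions of intervals, the operator $V^*\ee^{\ii st}W(s)V$ has the kernel $\frac1{2\pi}\hat W_{ab}$ with the argument shown in~\eqref{eq:kernel}. The term $-1$ in~\eqref{eq:K} contributes $-\ii\sinh(\pi t)\,\delta_{ab}\,\delta[2\pi t+\Omega_a(x)-\Omega_a(y)]$, which cancels the term $+\ii$ in~\eqref{eq:sum}. The reflection $x\to-x$ accounts for the factor $\epsilon_a$. This proves~\eqref{eq:kernel}. \qed

\subsection{General ground states}

We turn to the remaining statements of Theorem~\ref{thm:all}. By~\eqref{eq:states} and Lemma~\ref{lem:copy}, we have $\omega_\rho(O)=\ip\Psi{OJ\rho(0)J\Psi}$ on $\A(\R)$. Using $O^*\Psi=J\Delta^{1/2}O\Psi$, we obtain
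\begin{equation}
\omega_\rho(OO^*)=\ip{O^*\Psi}{J\rho(0)JO^*\Psi}=\ip{\Delta^{1/2}O\Psi}{\rho(0)\Delta^{1/2}O\Psi}.
\end{equation}
Since $\A(\R)\Psi$ is a core for $\Delta^{1/2}$ and $\rho(0)$ is bounded, this proves~\eqref{eq:rel}.

Put $T=R(0)$, so that $0\le T\le1$ and $\norm T=\norm R$. For $0\le z\le1$, let $\Delta_z=\Delta^{1/2}(1-zT)\Delta^{1/2}$ in the sense of forms. Then $\Delta_1=\Delta_\rho/\norm\rho$, and $u_t=\Delta_1^{\ii t}\Delta^{-\ii t}$ relates the two flows as stated. It remains to expand $u_t$.

\paragraph{The series for $z\norm T<1$.}
In this range the form of $\Delta_z$ is closed on the domain of $\Delta^{1/2}$. Let $Y^z(s)=(1+\ee^{-s}\Delta_z)^{-1}$, and introduce the bounded operators
\begin{equation*}
n=\frac\Delta{\Delta+\ee^s},\qquad c=\frac1{2\cosh\frac12(\ln\Delta-s)},\qquad\text{for which}\quad\int c^2\dd s=1 .
\end{equation*}
As forms, $\Delta_z+\ee^s=(\Delta+\ee^s)^{1/2}(1-zn^{1/2}Tn^{1/2})(\Delta+\ee^s)^{1/2}$. The Neumann series then gives
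\begin{equation}
Y^z(s)-Y^0(s)=\sum_{k\geq1}z^kF_k(s),\qquad F_k(s)=c\,T(nT)^{k-1}c .
\end{equation}
Writing $F_k=cT^{1/2}(T^{1/2}nT^{1/2})^{k-1}T^{1/2}c$ shows that $0\le F_{k+1}\le F_k\le\norm T^kc^2$. The operators $h_k=\int F_k\dd s$ are therefore positive and decreasing in $k$, with $\norm{h_k}\le\norm T^k$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
\int|\ip\xi{F_k(s)\xi'}|\dd s\le\norm{h_k}\norm\xi\norm{\xi'} .
\end{equation}
Lemma~\ref{lem:int} now yields
\begin{equation}
\label{eq:abel}
\Delta_z^{\ii t}\Delta^{-\ii t}=1-\frac{\ii\sinh(\pi t)}\pi\sum_{k\geq1}z^kI_k(t),\qquad
\ln\Delta_z=\ln\Delta-\sum_{k\geq1}z^kI_k(0),
\end{equation}
where $I_k(t)=\int\ee^{\ii st}F_k(s)\dd s\,\Delta^{-\ii t}$ and $\norm{I_k(t)}\le\norm{h_k}$. If $\rho$ is invertible, then $\norm T<1$ and we can set $z=1$.

\paragraph{The coefficients.}
To identify $I_k(t)$ with~\eqref{eq:I}, we replace $n$ by $n_\eta=(\ee^{-s}\Delta)^{-\eta}n$ with $0<\eta<1$. We have $0\le n_\eta\le1$ and $n_\eta\to n$ strongly as $\eta\to0$. By dominated convergence, with the bound $\norm{c\xi}\norm{c\xi'}$, the modified integrals converge weakly to $I_k(t)$. We insert the absolutely convergent Fourier representations
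\begin{equation*}
c=\int\frac{\ee^{-\ii sy}\Delta^{\ii y}}{2\cosh(\pi y)}\dd y,\qquad
n_\eta=\int\frac{\ee^{-\ii sy}\Delta^{\ii y}}{2\sin\pi(\eta+\ii y)}\dd y ,
\end{equation*}
with variables $y_0,\dots,y_k$ for the $k+1$ factors. Each matrix element of the modified $F_k(s)$ is integrable in $s$, and is the Fourier transform of a continuous integrable function of $y_0+\dots+y_k$. By Fourier inversion, the $s$ integral sets this sum equal to $t$ and gives a factor $2\pi$. With $t_j=y_0+\dots+y_{j-1}$ we then have
\begin{equation*}
\Delta^{\ii y_0}T\Delta^{\ii y_1}\cdots T\Delta^{\ii y_k}\Delta^{-\ii t}=R(t_1)\cdots R(t_k),
\end{equation*}
and~\eqref{eq:I} follows.

\paragraph{Convergence for all $\rho$.}
For $z<z'<1$, put $q=(1-z')/(1-z)$. Then $1-z'T\geq q(1-zT)$, hence $\Delta_{z'}\geq q\Delta_z$ and $Y^{z'}(s)\le Y^z(s-\ln q)$. Subtracting $Y^z(s)$ and integrating over $s$ gives $\sum_j(z'^j-z^j)h_j\le-\ln q$. Dividing by $z'-z$ and letting $z'\to z$, we find
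\begin{equation*}
\sum_{j\geq1}jz^{j-1}h_j\le\frac1{1-z}.
\end{equation*}
We take $z=1-1/k$ and keep only the terms with $j\le k$. For these, $h_j\geq h_k$ and $z^{j-1}\geq1/\ee$. It follows that $\frac{k^2}{2\ee}h_k\le k$, and so $\norm{I_k(t)}\le2\ee/k$.

As $z\to1$, the closed forms of $\Delta_z$ decrease to a closable form whose closure defines $\Delta_1$. By the monotone convergence theorem for forms~\cite[Theorem~VIII.3.11]{kato}, $\Delta_z\to\Delta_1$ in the strong resolvent sense. Since $\Delta_1$ is injective, also $\Delta_z^{\ii t}\to\Delta_1^{\ii t}$ strongly. By~\eqref{eq:abel}, every matrix element of the series~\eqref{eq:u} is therefore Abel summable to the corresponding matrix element of $u_t$. Littlewood's Tauberian theorem~\cite{littlewood} states that an Abel summable series with terms $O(1/k)$ converges to its Abel sum. This finishes the proof of Theorem~\ref{thm:all}. \qed

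\section{Locality}
\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. For $g\in L^2(\R)$, define the graded commutator
\begin{equation*}
d_g(O)=B(g)O-\theta(O)B(g).
\end{equation*}
It is a normal graded derivation with $\norm{d_g}\le2\norm g$. If $O\in\A(\R')$ for a measurable set $\R'\subset\R$, then $d_g(O)=d_{1_{\R'}g}(O)\in\A(\R')$.

\begin{lemma}
\label{lem:erg}
Let $t\neq0$ and let $\omega^\Gamma$ be a quasi-free ground state.
\begin{enumerate}
\item[(i)] The only fixed points of $\sigma^\Gamma_t$ in $\A(\R)$ are the scalars, and $\omega^\Gamma$ is its only invariant normal state.
\item[(ii)] If $O\in\A(\R)$ satisfies $d_g(O)=0$ for all $g\in L^2(\R)$, then $O$ is a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:eig}, $K(t)$ has continuous spectrum, and so do its tensor powers. The only invariant vectors of its second quantization are thus the multiples of the GNS vector. This vector is separating, so fixed points are scalars. Every weak-$*$ cluster point of the Ces\`aro means of $\sigma^\Gamma_{nt}(O)$ is a fixed point, and hence equals $\omega^\Gamma(O)1$. An invariant normal state therefore takes the value $\omega^\Gamma(O)$ on $O$.

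(ii) Since $d_g\theta=-\theta d_g$, we can treat the even and odd parts of $O$ separately. The even part is central, hence fixed by the modular flow, hence scalar. If $O$ is odd, it anticommutes with all fields in $\A(\R)$, so $O^*O$ and $OO^*$ are central. Then $O$ is a multiple of a unitary implementing $\theta$. Since $\omega^0\circ\theta=\omega^0$, it is fixed by $\sigma^0_t$. Being both scalar and odd, it vanishes.
\end{proof}

The next lemma does not refer to any state.

\begin{lemma}
\label{lem:linear}
Every multilocal automorphism $\beta$ of $\A(\R)$ is linear.
\end{lemma}
\begin{proof}
Let $f\in L^2(\R)$ be real and non-zero, and let $O=\beta(B(f))$. Given partitions as in the definition, we have $O=\sum_kO_k$ with $O_k=\beta(B(1_{\R_k}f))\in\A(\R_k')$. For $g,h\in L^2(\R)$ it follows that
\begin{equation*}
\norm{d_hd_g(O)}\le4\sum_k\norm{1_{\R_k}f}\,\norm{1_{\R_k'}g}\,\norm{1_{\R_k'}h}\le4\norm f\norm g\max_k\norm{1_{\R_k'}h}.
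\end{equation*}
The right-hand side tends to zero with $\eta$. By Lemma~\ref{lem:erg}(ii), $d_g(O)$ is therefore a scalar. It is linear and bounded in $g$, so it equals $\{B(g),B(f')\}$ for some $f'\in L^2(\R)$. Applying Lemma~\ref{lem:erg}(ii) again gives $O=B(f')+\lambda$ with $\lambda\in\mathbb C$. Now $O$ is not a scalar, so $f'\neq0$. But $O^2=B(f')^2+\lambda^2+2\lambda B(f')$ is a scalar, and this forces $\lambda=0$.
\end{proof}

\paragraph{Proof of (a).}
For quasi-free states, linearity is part of Theorem~\ref{thm:qf}. Conversely, let $\beta=\sigma_t^{\omega_\rho}$ be linear, and let $\omega^\Gamma$ be the quasi-free ground state with the same two-point function as $\omega_\rho$. Since $\beta$ is linear and preserves $\omega_\rho$, the state $\omega^\Gamma\circ\beta$ is quasi-free with this same two-point function. So $\beta$ preserves $\omega^\Gamma$.

We have $\beta=\operatorname{Ad}u\circ\sigma_t^\Gamma$ with a unitary $u\in\A(\R)$, and $\operatorname{Ad}u$ must preserve $\omega^\Gamma$ too. Hence $u$ is fixed by $\sigma^\Gamma_t$, and it is a scalar by Lemma~\ref{lem:erg}(i). Thus $\omega_\rho$ is invariant under $\sigma_t^\Gamma=\beta$, and the same lemma gives $\omega_\rho=\omega^\Gamma$ on $\A(\R)$. As noted in section~\ref{sec:states}, this implies that the two ground states coincide. \qed

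\paragraph{Proof of (b).}
By Lemma~\ref{lem:linear} and part (a), we can assume that the state is quasi-free. We first show that the flow is multilocal if and only if $W$ is constant. From~\eqref{eq:K}, \eqref{eq:cov} and $(V\ee^{\ii b\Omega}f)(s)=(Vf)(s-2\pi b)$ we obtain
\begin{equation}
\label{eq:defect}
\ee^{-\ii b(\Omega+2\pi t)}K(t)\ee^{\ii b\Omega}-K(t)=\frac{\ii\sinh(\pi t)}{2\pi}V^*\ee^{\ii st}\big[W(s+2\pi b)-W(s)\big]V .
\end{equation}
If $W$ is constant, this vanishes for all $b$. Then $K(t)$ maps $L^2(\{\Omega\in\mathcal I\})$ onto $L^2(\{\Omega+2\pi t\in\mathcal I\})$ for each interval $\mathcal I\subset\mathbb R$. By~\eqref{eq:p}, suitable partitions of $\mathbb R$ into intervals show that the flow is multilocal.

Conversely, suppose that the flow is multilocal. The entries of $W$ are bounded quotients of finite linear combinations of real exponentials. Comparing leading terms shows that they converge exponentially fast as $s\to\pm\infty$. Hence $W(\cdot+2\pi b)-W$ is integrable, and~\eqref{eq:defect} is an integral operator. Its kernel has the form $k_{aa'}(\Omega_a(x)-\Omega_{a'}(y))$, where $k$ is bounded and continuous and is, up to a constant and a rescaling, the Fourier transform of $\ee^{\ii st}[W(s+2\pi b)-W(s)]$.

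For partitions as in the definition, $K(t)$ maps $L^2(\R_j)$ into $L^2(\R_j')$, and so does~\eqref{eq:defect}. The kernel thus vanishes almost everywhere outside $\bigcup_j\R_j'\times\R_j$, a set of measure at most $\eta|\R|$. Since $\eta$ is arbitrary, it vanishes almost everywhere. The densities~\eqref{eq:p} are positive, so $k=0$. This holds for all $b$, and $W$ is constant.

It remains to decide when $W$ is constant. Expanding~\eqref{eq:W} gives $W(s)=\Gamma+\frac s2(\Gamma A\Gamma-A)+O(s^2)$. If $W$ is constant, then $\Gamma A\Gamma=A$, which says that $A^{-1/2}\Gamma A^{1/2}$ is unitary. The eigenvalues of the Hermitian matrix $\Gamma$ are then $\pm1$, so that $\Gamma^2=1$ and $\Gamma A=A\Gamma$. Conversely, these two conditions give $W(s)=\Gamma$ in~\eqref{eq:W}. \qed

\paragraph{Proof of (c).}
A geometric automorphism is multilocal, as one sees by cutting $I_+$ and $I_-$ into equally many intervals with short images. By (b), a geometric flow therefore requires a quasi-free state with $\Gamma^2=1$ and $W=\Gamma$. Let $f$ have only components of negative chirality, supported in $J_-$. Then $B(f)\in\A(J_+,J_-)$ for every $J_+$. The components of $K(t)f$ of positive chirality are thus supported in $\kappa_+J_+$ for every $J_+$, so they vanish. By~\eqref{eq:kernel} with $\hat W=2\pi\Gamma\delta$, the off-diagonal block of $\Gamma$ must be zero, that is, $[\Gamma,\epsilon]=0$.

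Conversely, $\Gamma^2=1$ and $[\Gamma,\epsilon]=0$ imply $[\Gamma,A]=0$ and $W=\Gamma$. Then $K(t)$ preserves the chiralities, and~\eqref{eq:defect} vanishes. Since $\Omega$ maps each of the intervals $I_\pm$ homeomorphically onto $\mathbb R$, the flow is geometric, with $\Omega\circ\kappa_\pm=\Omega-2\pi t$. \qed

\section{Outlook}
\label{sec:outlook}

We have obtained the modular data of all ground states of the periodic massless fermion for all measurable regions, and found the exact conditions for the flow to be linear, multilocal or geometric. The zero modes see the region only through the function $\Omega$ and the total lengths $\alpha_a$.

For states that are not quasi-free, the relative modular operator is given in closed form, but the flow is given only as the convergent series~\eqref{eq:u}. We have not been able to sum this series. Theorem~\ref{thm:local}(a) shows that the sum cannot act as a one-particle operator at any non-zero time. It would be interesting to know whether it simplifies for special states or lengths, and to use it to compute relative entropies between ground states.

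We have not treated states in which the non-zero modes are thermal or excited. Lemma~\ref{lem:linear} applies to the modular flow of any faithful normal state on $\A(\R)$, and so reduces the question of locality for such states to one about linear flows.

\appendix

\section{An integral formula for unitary groups}
\label{app}

We prove Lemma~\ref{lem:int}. We have $\partial_sY(s)=[2\cosh\frac12(H-s)]^{-2}$ and
\begin{equation*}
\int\frac{\ee^{\ii st}}{4\cosh^2(s/2)}\dd s=\frac{\pi t}{\sinh(\pi t)} .
\end{equation*}
The spectral theorem and Fubini's theorem therefore give
\begin{equation*}
\int\ee^{\ii st}\,\partial_s\ip f{Y(s)g}\dd s=\frac{\pi t}{\sinh(\pi t)}\ip f{\ee^{\ii tH}g},
\end{equation*}
and likewise for $H'$. The difference $Y(s)-Y'(s)$ tends to zero strongly as $s\to\pm\infty$, and its matrix elements are integrable by assumption. Subtracting the two identities and integrating by parts proves the first formula.

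The operator $h=\int[Y(s)-Y'(s)]\dd s$ is bounded and self-adjoint. Take $f$ in the domain of $H$ and $g$ in the domain of $H'$. Differentiating the first formula at $t=0$ gives $\ip{Hf}g=\ip f{(H'-h)g}$. Hence $H'-h\subset H^*=H$. Both operators are self-adjoint, so they are equal. \qed

\end{document}
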